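\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\he}{\hbar_e}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Diss}{\mathcal{D}}

\begin{document}

\title{Exact Dephasing Law for the Return to the Origin of Kicked Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the enhanced return to the origin (ERO) of a kicked cold-atom gas, and its decay under noise, without random-phase, diffusion or semiclassical approximations. When the standing wave is shifted according to a random sequence with a mirror symmetry in time, ERO is exactly a weighted return probability of a classical Markov chain. We prove that its ideal enhancement factor tends to two for every kick strength and every nonresonant period. We obtain the long-time contrast in closed form in the presence of spontaneous emission, white intensity noise, and lattice motion of arbitrary correlation time, Gaussian or not. The exponential law used to measure decoherence is a special case. The other cases carry signatures of the dephasing mechanism.
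\end{abstract}

\maketitle

Interference survives an average over disorder when a symmetry forces two scattering sequences to carry the same phase. Time reversal does this for a closed loop and its reverse. It thereby produces weak localization, coherent backscattering and the enhanced return to the origin (ERO) of a spreading wave packet~\cite{AM,Prigodin}. Any perturbation that distinguishes the two directions of travel weakens these effects, which makes them natural gauges of phase coherence. For electrons, such measurements are interpreted with the diagrammatic or semiclassical theory of dephasing~\cite{AAK,CS}.

Hainaut \textit{et al.}~\cite{ERO} applied this idea to cold atoms. They used a quantum kicked rotor whose standing wave is displaced by $a$ at alternate kicks~\cite{TKL}, and described the zero-momentum population after $t$ kicks by
\begin{equation}
\Pi_0(t)\simeq\frac{1}{\sqrt{4\pi Dt}}\left[1+e^{-\Gamma t}\times
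\begin{cases}1&t\text{ even}\\ e^{-a^2Dt}&t\text{ odd}\end{cases}\right],
\label{old}
\end{equation}
with $D$ the diffusion coefficient. The decay of the oscillation gave the decoherence rate $\Gamma$, including a stray part of unknown origin. Equation~(\ref{old}) has three limitations. It is a diagrammatic approximation that presupposes chaotic diffusion. It ceases to hold when dynamical localization sets in. Finally, it represents the whole environment by one phenomenological rate.

Later experiments separated the backward and forward scattering peaks and introduced periodically repeated random shifts~\cite{Gauge,Ideal}. Decoherence of the peaks was still fitted by an exponential~\cite{Gauge}. Revivals under controlled dephasing pulses have been studied~\cite{Echo}. Coherent dynamics in the localized regime has been obtained from the nonlinear sigma model~\cite{MMA,KO} and explored in random-phase rotors~\cite{Thomas}. In optics, the related enhancement on double passage through a random medium is governed by the fourth moment of the field~\cite{KS}. The Gaussian statistics behind its factor two has been proved in weak-coupling scaling limits~\cite{GS,BN}.

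In this Letter, we remove the three limitations by changing only the sequence of shifts. We take it random and mirror symmetric over the whole run, which preserves ERO and prevents localization. We give an exact expression for the signal at any even number of kicks and any noise strength. We then prove a long-time law that contains both lines of Eq.~(\ref{old}) and extends them to noise with memory. It holds at every fixed kick strength, with the true kinetic energy of the atoms.

We consider noninteracting atoms in a standing wave of period $2\pi$. Momentum is measured in units of two photon recoils, so that $[x,p]=i$. The atoms receive $t=2N$ kicks $U_j$, separated by free flights $\exp(-i\he p^2/2)$, where $\he$ is the effective Planck constant and
\begin{equation}
U_j=\exp\left[-i\kappa_j\cos(x+a_j)+iq_jx\right],\qquad
a_j=\theta_0+\theta_j+y_j,\qquad \theta_{\bar\jmath}=-\theta_j .
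\label{model}
\end{equation}
Here $\bar\jmath=t+1-j$ is the mirror partner of kick $j$. The programmed phases $\theta_0,\dots,\theta_N$ are independent, uniform on $[0,2\pi)$, and redrawn at each run.

Equation~(\ref{model}) includes three noises, independent of each other and of the programmed phases. Brackets $\langle\cdot\rangle$ denote their average.
(i) The recoils $q_j$, due for instance to spontaneous emission, are independent. Each vanishes with probability $1-\gamma$, and is otherwise drawn from a probability density with characteristic function $\psi$.
(ii) The kick strengths are $\kappa_j=\kappa(1+\sigma\xi_j)$. The $\xi_j$ are independent and identically distributed, with mean zero and variance one. In the notation of Ref.~\cite{ERO}, $\kappa=K/\he$.
(iii) The additional lattice displacements $y_j$, deliberate or accidental, have an arbitrary joint distribution. They will enter through $Y_j=y_j+y_{\bar\jmath}$ and $\overline Y=N^{-1}\sum_{j\le N}Y_j$.

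Let $\rho(p)$ be the initial momentum distribution and $\phi(k)=\int dp\,\rho(p)e^{ikp}$. Let $\Pi(p,t)$ be the averaged final distribution, and $\Pi_{\rm inc}(p,t)$ the one measured when all the $\theta_j$ are independent. The ERO signal is $\Delta=\Pi-\Pi_{\rm inc}$.

Our main result is as follows. \textit{Fix any $\kappa>0$ and any $\he$ with $\he/2\pi$ irrational. Fix $\psi$, the distribution of $\xi_j$, and a cloud such that $\sum_\ell\sup_{|k-2\pi\ell|\le\pi}|\phi(k)|<\infty$. Let $t\to\infty$ with $\gamma t$, $\sigma^2t$ and $t^2\max_j\langle Y_j^4\rangle$ bounded. Then, with $D=\kappa^2/4$,}
\begin{align}
\Delta(p,t)&=\frac{\rho(p)F(t)+o(1)}{\sqrt{4\pi Dt}},\label{main}\\
F(t)&=e^{-(\gamma+2D\sigma^2)t}\left\langle\exp\Big[-2D\sum_{j=1}^{N}(Y_j-\overline Y)^2\Big]\right\rangle .\label{F}
\end{align}

The condition on $\phi$ holds for a thermal cloud at any temperature. The conditions on the noise mean that it is weak at each kick, while its accumulated effect may have any fixed size. The peak is a copy of the initial distribution, so temperature changes its height but not $F$. Without noise, the background is $\Pi_{\rm inc}\simeq\sum_s\rho(p-s)/\sqrt{4\pi Dt}$, with $s$ an integer. The enhancement factor is thus $1+\rho(p)/\sum_s\rho(p-s)$, which equals two for a cloud narrower than a Brillouin zone.

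We begin with the exact expression. Since $e^{ikp/2}$ translates $x$ by $k/2$, a kick acts on displacement operators as
\begin{equation}
U_j^\dagger e^{i(kp+sx)}U_j=e^{ikq_j}\sum_mJ_m\!\left(2\kappa_j\sin\tfrac k2\right)e^{ima_j}\,e^{i[kp+(s+m)x]},
\end{equation}
while a free flight changes $k$ into $k+\he s$. We apply these rules to $e^{ikp}$, from the last kick to the first. This gives a sum over integers $m_1,\dots,m_t$, as in the Fourier-path method~\cite{RW}. Put $s_j=m_1+\dots+m_j$, and let $k_j$ be the value of $k$ at kick $j$.

The average over $\theta_0$ imposes $s_t=0$, so that $k_{j+1}=k_j+\he s_j$. The average over $\theta_j$ imposes $m_{\bar\jmath}=m_j$. Hence $s_N=0$, $s_{t-j}=-s_j$ and $k_{\bar\jmath}=k_j$. In particular $k_1=k_t=k$. Every Bessel factor thus appears twice, and
\begin{equation}
\int dp\,e^{ikp}\,\Pi(p,t)=\phi(k)\sum_{\substack{m_1,\dots,m_N\\ s_N=0}}
\left\langle e^{i\sum_{j\le N}m_jY_j}\right\rangle
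\prod_{j=1}^N\overline J_{m_j}(k_j)^2\,\big[1-\gamma+\gamma\psi(k_j)\big]^2,
\label{exact}
\end{equation}
where $\overline J_m(k)=\langle J_m(2\kappa_j\sin\frac k2)\rangle$. Equation~(\ref{exact}) holds for all values of the parameters. If all the $\theta_j$ are independent, only the term $m_1=\dots=m_N=0$ survives. That term is therefore $\Pi_{\rm inc}$, and the others make up $\Delta$.

As an illustration, take four kicks with $\gamma=\sigma=0$, and write
\[
w_m(k)=J_m^2\!\left(2\kappa\sin\tfrac k2\right).
\]
The Fourier transform of $\Delta$ is then $\phi(k)\sum_{m\ne0}w_m(k)w_m(k+\he m)\langle e^{im(Y_1-Y_2)}\rangle$. The weights are positive, and the lattice motion matters only if $Y_1\neq Y_2$.

We now prove Eq.~(\ref{main}). Since $\sum_mw_m=1$, the weights define a Markov chain in which $m_j$ is drawn with probability $w_{m_j}(k_j)$. (Classical walkers also describe moments of directed waves~\cite{SKR}.) We take $k_1$ uniform over one period and write $\Prob$ and $\E$ for this chain. Let $A$ be the event that $s_N=0$ and that some $m_j$ is nonzero. Below, $\int_k$ stands for $\int_{-\pi}^{\pi}dk/2\pi$. The positive constants $c$ and $C$ depend only on the fixed data.

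Let $\mu_n(k,s)$ be the density of $(k_{n+1}\bmod2\pi,\,s_n)$. Then $\mu_0=\delta_{s,0}$ and $\mu_{n+1}=\Phi\mu_n$, where
\begin{equation}
(\Phi\nu)(k+\he s,s)=\sum_mw_m(k)\,\nu(k,s-m).
\label{Phi}
\end{equation}
We expand $\nu(k,s)=\sum_\ell b(\ell,s)e^{i\ell k}$ and set $\|\nu\|^2=\sum_{\ell,s}|b(\ell,s)|^2$. The operator $\Phi$ acts in two stages. By Graf's addition theorem, the first multiplies $\sum_s\nu(k,s)e^{is\lambda}$ by $J_0(4\kappa\sin\frac k2\sin\frac\lambda2)$. The second is the unitary map $S:b\mapsto e^{-i\he\ell s}b$. Both stages, and $\mu_0$, are symmetric under the exchange of $\ell$ and $s$.

This symmetry is the origin of the factor two. Paths that never leave $s=0$ have density $f_n=\delta_{s,0}\,w_0(k)^n$. The image of $f_n$ under the exchange is $g_n(k,s)=P_n(s)$, where $P_n(s)=\int_kw_0^ne^{-iks}$. Both give the probability $P_n(0)$ to $s=0$.

On bounded intervals $1-J_0^2(z)\ge cz^2$, so $w_0\le\exp(-c\sin^2\frac k2)$. Also $w_0=1-\kappa^2k^2/2+O(k^4)$. It follows that $\|f_n\|=\|g_n\|\le Cn^{-1/4}$ and, uniformly in $s$,
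\begin{equation}
P_n(s)=(2\pi\kappa^2n)^{-1/2}e^{-s^2/2\kappa^2n}+o(n^{-1/2}).
\label{P}
\end{equation}
The noiseless background is $\sum_s\rho(p-s)P_N(s)$, and $2\pi\kappa^2N=4\pi Dt$, which gives the value quoted above. The core of the proof is that nothing else survives:
\begin{equation}
r_n\equiv\mu_n-f_n-g_n\qquad\text{satisfies}\qquad\|r_n\|=o(n^{-1/4}).
\label{key}
\end{equation}
The difficulty comes from the values of $s$ for which $\he s$ is close to a multiple of $2\pi$, where the chain can be trapped for a long time. We treat the other values first.

Define
\[
\Diss(\nu)=\sum_{\ell,s}|b(\ell,s)-b(\ell+1,s)-b(\ell,s+1)+b(\ell+1,s+1)|^2 .
\]
In the variables $(k,\lambda)$, this is the squared norm with weight $16\sin^2\frac k2\sin^2\frac\lambda2$. The bounds $1-J_0^2(z)\ge cz^2$ and $|1-J_0(z)|\le|z|$ give
\[
\|\nu\|^2-\|\Phi\nu\|^2\ge c\,\Diss(\nu),\qquad \|\Phi\nu-S\nu\|^2\le C\,\Diss(\nu).
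\]
The first inequality telescopes. The second bounds $\|S^j\Phi^n\nu-\Phi^{n+j}\nu\|$ by $C\sum_{i<j}\Diss(\Phi^{n+i}\nu)^{1/2}$. Since $\Diss^{1/2}$ is a seminorm bounded by $4\|\cdot\|$, we obtain
\begin{equation}
\sum_{n\ge0}\Diss(S^j\Phi^n\nu)\le C\|\nu\|^2,\qquad j=0,1,2,3.
\label{diss}
\end{equation}

Up to a phase, the expression that is squared in the $(\ell,s)$ term of $\Diss(S^j\nu)$ is
\[
b(\ell,s)-z_1^jb(\ell+1,s)-z_2^jb(\ell,s+1)+z_3^jb(\ell+1,s+1),
\]
with $z_1=e^{-i\he s}$, $z_2=e^{-i\he\ell}$ and $z_3=z_1z_2e^{-i\he}$. Combine these four expressions, $j=0,\dots,3$, with the coefficients of the polynomial $(z-z_1)(z-z_2)(z-z_3)$. The result is $(1-z_1)(1-z_2)(1-z_3)\,b(\ell,s)$.

The term $(\ell-1,s-1)$ isolates $b(\ell,s)$ in the same way, with $z_1^*$, $z_2^*$ and $z_3'=z_1^*z_2^*e^{-i\he}$. Moreover $|1-z_3|+|1-z_3'|\ge|1-z_3z_3'|=2|\sin\he|>0$. The coefficients $b_n$ of $\Phi^n\nu$ therefore obey
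\begin{equation}
\sum_{n\ge0}\sum_{\ell,s}\sin^2\tfrac{\he\ell}2\,\sin^2\tfrac{\he s}2\,|b_n(\ell,s)|^2\le C\|\nu\|^2 .
\label{hardy}
\end{equation}

We turn to the nearly resonant set $\R=\{s:|\sin\frac{\he s}2|<\delta\}$, which contains $0$. Given an integer $M$, irrationality of $\he/2\pi$ lets us choose $\delta<\frac12|\sin\frac\he2|$ so small that the points of $\R$ are at least $M$ apart. Their neighbors satisfy $|\sin\frac{\he s}2|\ge\frac12|\sin\frac\he2|$. Comparing each term with the $M$ consecutive terms that start from it gives, for any real sequence $e(s)$ and any shift $m$,
\begin{equation}
\sum_{s\in\R}e(s-m)^2\le\frac2M\sum_se(s)^2+2M\sum_s[e(s+1)-e(s)]^2 .
\label{block}
\end{equation}

Let $u_n=\mu_n-f_n\ge0$, so that $u_0=0$, and let $T_s=\sum_{n\le N}\int_ku_n(k,s)^2$. Equation~(\ref{Phi}) and convexity give
\[
u_{n+1}(k+\he s,s)^2\le w_0(k)\,u_n(k,s)^2+\sum_{m\ne0}w_m(k)\,\mu_n(k,s-m)^2 .
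\]
Iterating and integrating over $k$, we find
\begin{equation}
T_s\le\sum_{n\le N}\sum_{m\ne0}\int_kH_s(k)\,w_m(k)\,\mu_n(k,s-m)^2,\qquad
H_s(k)=\sum_{j\ge0}\prod_{l=1}^jw_0(k+l\he s).
\label{row}
\end{equation}

To bound the trapping time $H_s$, put $v_l=\sin\frac{k+l\he s}2$. The identity $v_0+v_{2l}=2v_l\cos\frac{l\he s}2$ gives $v_0^2\le5(v_l^2+v_{2l}^2)$. We also have $|\sin\frac{\he s}2|\le|v_l|+|v_{l+1}|$. Hence $\sum_{l=1}^jv_l^2\ge\frac1{10}\lfloor j/2\rfloor\max(v_0^2,\sin^2\frac{\he s}2)$. Together with the standard bound on Bessel functions, this yields
\begin{equation}
H_s(k)\le\frac{C}{\max\left(\sin^2\frac k2,\sin^2\frac{\he s}2\right)},\qquad
w_m(k)\le c_m\left|\sin\tfrac k2\right|^{2|m|},\qquad c_m=\frac{\kappa^{2|m|}}{|m|!^2}.
\label{hold}
\end{equation}
Long-lived traps are thus also hard to enter.

Define $e_n(s)\geq0$ by $e_n(s)^2=\int_k\sin^2\frac k2\,\mu_n(k,s)^2$, and let $E_s=\sum_{n\le N}e_n(s)^2$. Equations~(\ref{row}) and (\ref{hold}) give
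\begin{align*}
T_s&\le C\sum_mc_mE_{s-m}&&\text{if $s$ is a neighbor of $\R$},\\
T_s&\le C(T_{s-1}+T_{s+1})+C\sum_{|m|\ge2}c_mE_{s-m}&&\text{if $s\in\R$}.
\end{align*}
In the second line we used $s\pm1\ne0$, so that $\mu_n=u_n$ there. By the triangle inequality, $\sum_s[e_n(s+1)-e_n(s)]^2\le\Diss(\mu_n)/4$. Since the $c_m$ are summable, Eqs.~(\ref{diss}) and (\ref{block}) imply
\begin{equation}
\sum_{s\in\R}T_s\le\frac CM\sum_{n\le N}\|\mu_n\|^2+CM,
\label{res}
\end{equation}
with $C$ independent of $M$ and $\delta$. Likewise $\sum_s[P_n(s+1)-P_n(s)]^2\le Cn^{-3/2}$, so Eq.~(\ref{block}) gives $\sum_{n\le N}\sum_{s\in\R}P_n(s)^2\le C\sqrt N/M+CM$.

We can now bound $r_n=u_n-g_n$. Its coefficients with $\ell,s\notin\R$ are those of $\mu_n$, and Eq.~(\ref{hardy}) controls them. Those with $s\in\R$ have just been bounded. Those with $\ell\in\R$ obey the same bound, by the exchange symmetry. Using $\|\mu_n\|^2\le Cn^{-1/2}+2\|r_n\|^2$, we get
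\[
\sum_{n\le N}\|r_n\|^2\le\frac CM\Big(\sqrt N+\sum_{n\le N}\|r_n\|^2\Big)+C(M+\delta^{-4}).
\]
As $M$ is arbitrary, $\sum_{n\le N}\|r_n\|^2=o(\sqrt N)$.

To pass from this sum to individual times, note that
\[
\|\Phi f_n-f_{n+1}\|^2\le\int_k(1-w_0)^2w_0^{2n}\le Cn^{-5/2}.
\]
The same holds for $g_n$, by symmetry. Since $\Phi$ is a contraction, $\|r_{n+1}\|\le\|r_n\|+Cn^{-5/4}$. For fixed small $\epsilon$, some $n$ between $(1-\epsilon)N$ and $N$ has $\|r_n\|=o(N^{-1/4})$. Hence $\|r_N\|\le[C\epsilon+o(1)]N^{-1/4}$. This proves Eq.~(\ref{key}), and also $\|\mu_n\|\le Cn^{-1/4}$.

Equation~(\ref{key}) allows us to remove the constraint that the path returns. Let $N=n+n'$, with $n$ and $n'$ both proportional to $N$. Uniformly over functions $X$ of $k_1,m_1,\dots,m_n$ with $|X|\le1$, we claim that
\begin{equation}
\E[X\,1_A]=\E[X\,P_{n'}(s_n)]+o(N^{-1/2}).
\label{local}
\end{equation}
Indeed, a returning path keeps its weight when read backwards, $(k_j,m_j)\to(k_{N+1-j},m_{N+1-j})$. The probability of reaching $s=0$ from $(k,s)$ in $n'$ steps is therefore $\mu_{n'}(k-\he s,-s)$. Insert $\mu_{n'}=f_{n'}+g_{n'}+r_{n'}$. The term $g_{n'}$ gives the leading term of Eq.~(\ref{local}), and $r_{n'}$ contributes at most $\|\mu_n\|\,\|r_{n'}\|$. The term $f_{n'}$ describes paths that stay at $s=0$ from step $n$ on. Once the path excluded from $A$ is removed, it contributes at most $\int_ku_n(k,0)w_0^{n'}\le[\|r_n\|+P_n(0)]\,\|f_{n'}\|$. Both errors are $o(N^{-1/2})$.

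Taking $X=1$ in Eq.~(\ref{local}), and using Eq.~(\ref{key}) once more, gives $\Prob(A)=P_N(0)+o(N^{-1/2})$. The returning paths thus weigh as much as the background. Some nonresonance condition is needed for this. If $\he$ is a multiple of $2\pi$, then $k_j\bmod 2\pi$ is constant, and $\sqrt N\,\Prob(A)$ diverges because $\int_k|\sin\frac k2|^{-1}=\infty$.

To treat the noise we also need the statistics of the steps. Given the past, $m_j$ has mean zero, variance $\kappa^2(1-\cos k_j)$ and a bounded fourth moment. We show that the cosine averages out:
\begin{equation}
\sum_{i,j\le N}|\E\cos k_i\cos k_j|=o(N^2).
\label{lln}
\end{equation}
Fix $i$ and take $\nu=\mu_{i-1}\cos k$. For $j\ge i$, the correlation equals $\mathrm{Re}\sum_sb_{j-i}(1,s)$, and $|\Phi^{j-i}\nu|\le\mu_{j-1}$. We sum its modulus over $j$ and split the values of $s$ into three groups. Those with $|s|>L\sqrt N$ contribute at most $CN/L^2$, by Chebyshev's inequality. Among the rest, those in $\R$ contribute at most
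\[
(2L\sqrt N/M+1)^{1/2}\sum_{j\le N}\|\mu_{j-1}\|\le CN\sqrt{L/M}+o(N).
\]
The remaining ones contribute at most $C\sqrt L\,N^{3/4}/\delta$, by Eq.~(\ref{hardy}) and the Cauchy--Schwarz inequality. These bounds are uniform in $i$. Letting $N$, then $M$, then $L$ tend to infinity proves Eq.~(\ref{lln}).

Now take real numbers $\alpha_j$, which may depend on $N$, with $N\sum_j\alpha_j^4$ bounded. The Cauchy--Schwarz inequality and Eq.~(\ref{lln}) give
\begin{equation}
\E\Big(\sum_j\alpha_j^2\cos k_j\Big)^2\le\Big(\sum_j\alpha_j^4\Big)\Big(\sum_{i,j}|\E\cos k_i\cos k_j|^2\Big)^{1/2}\to0 .
\label{var}
\end{equation}
We use the martingale central limit theorem~\cite{HH}. It states that a sum of martingale differences is asymptotically Gaussian if the sum of their conditional variances converges in probability to a constant and the sum of their fourth moments tends to zero. Applied along subsequences, it shows that $\sum_j\alpha_jm_j$ is asymptotically Gaussian with variance $\kappa^2\sum_j\alpha_j^2$. Both hypotheses persist if $k_1$ is given any bounded density, so the limit is independent of $k_1$. Finitely many such sums therefore behave jointly as if the $m_j$ were independent Gaussians of variance $\kappa^2$.

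We return to Eq.~(\ref{exact}), and first dispose of the intensity noise. The $J_m(z)$ are the Fourier coefficients of $e^{iz\sin x}$. Parseval's identity gives, uniformly in $k$,
\[
\sum_m\left[\overline J_m(k)-J_m(2\kappa\sin\tfrac k2)\right]^2\le C\sigma^4,\qquad
Z(k)\equiv\sum_m\overline J_m(k)^2=1-\sigma^2\kappa^2(1-\cos k)+o(\sigma^2).
\]
Write $\overline J_m^{\,2}=Zw'_m$. The probabilities $w_m'$ define a second chain $\Prob'$, and they satisfy $\sum_m\sqrt{w_mw_m'}\ge1-C\sigma^4$. Summing over $m_N,\dots,m_1$ in turn shows that
\[
d^2\equiv\int_{k_1}\sum_{\rm paths}\big(\sqrt{\Prob'}-\sqrt{\Prob}\big)^2\le CN\sigma^4=O(1/N).
\]
The total variation between the two laws on $A$ is then at most $d\,[2\sqrt{\Prob(A)}+d]=O(N^{-3/4})$. We may thus replace $w'_m$ by $w_m$.

Next, invert the Fourier transform in Eq.~(\ref{exact}) and split the $k$ axis into periods. Each period contributes $\E[h\,W_N1_A]$ to $\Delta$, where
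\[
h=e^{-ik_1p}\phi(k_1),\qquad
W_n=\prod_{j\le n}Z(k_j)\,[1-\gamma+\gamma\psi(k_j)]^2\,e^{im_jY_j},\qquad|W_n|\le1 .
\]
This contribution is at most $CN^{-1/2}\sup|h|$. By the condition on $\phi$, we can take the limit one period at a time. We also fix the $Y_j$ and assume $N\sum_jY_j^4\le B$. By Markov's inequality, the other realizations have probability at most $C/B$.

Let $n=\lfloor(1-\epsilon)N\rfloor$. Then $|W_N-W_n|\le C\epsilon+\min(2,|\sum_{j>n}m_jY_j|)$. Reading the path backwards turns the last term into a function of the first $N-n$ steps, to which Eq.~(\ref{local}) applies. The variance of the sum is at most $2\kappa^2\sum_{j>n}Y_j^2\le C\sqrt{\epsilon B}$. Replacing $W_N$ by $W_n$ therefore costs at most $CN^{-1/2}[\epsilon+(\epsilon B)^{1/4}+o(1)]$.

Equation~(\ref{local}) now leaves us with $\E[h\,W_nP_{N-n}(s_n)]$, in which the path is unconstrained. By Eq.~(\ref{var}), $\prod_{j\le n}Z(k_j)-e^{-\sigma^2\kappa^2n}$ tends to zero in probability. For $j\ge\epsilon' N$, with any $\epsilon'>0$, the distance $k_j-k_1=\he\sum_{i<j}(j-i)m_i$ is asymptotically Gaussian with a width of order $N^{3/2}$. Since $\psi$ vanishes at infinity, $N^{-1}\sum_j\E|\psi(k_j)|\to0$. The recoil factors can thus be replaced by $e^{-2\gamma n}$.

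Finally, Eq.~(\ref{P}) and the central limit theorem reduce what remains to a Gaussian integral:
\[
\sqrt{2\pi\kappa^2N}\;\E\Big[h\,e^{i\sum_{j\le n}m_jY_j}P_{N-n}(s_n)\Big]
=\E[h]\exp\Big\{-\frac{\kappa^2}2\Big[\sum_{j\le n}Y_j^2-\frac1N\Big(\sum_{j\le n}Y_j\Big)^2\Big]\Big\}+o(1).
\]
The errors are uniform in the $Y_j$ at fixed $B$, because the argument applies to any sequence of them. We let $\epsilon\to0$, average over the $Y_j$, and let $B\to\infty$. The sum of $\E[h]$ over all periods is $\rho(p)$. This completes the proof of Eqs.~(\ref{main}) and (\ref{F}).

Let us draw the consequences for measurements of coherence. Put $\Gamma=\gamma+2D\sigma^2$. If a shift $y_j=a$ is added at every odd kick, $Y_j$ is constant and $F=e^{-\Gamma t}$. Suppose instead that the alternating pattern is reflected about the middle of the run, as it is in an odd number of periodically shifted kicks. Then $Y_j-\overline Y\simeq\pm a$ and $F=e^{-\Gamma t}e^{-a^2Dt}$. These are the two lines of Eq.~(\ref{old}), now free of any restriction to strong kicks or to times below a localization time.

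For other motions of the lattice, Eq.~(\ref{F}) gives, in the same limit,
\begin{equation}
e^{\Gamma t}F(t)=
\begin{cases}
\exp(-2D\sigma_y^2t)&\text{white phase jitter of variance }\sigma_y^2,\\[2pt]
\sqrt{\zeta/\sinh\zeta},\quad\zeta=t\sqrt{2D\Lambda}&\text{phase diffusion of variance }\Lambda\text{ per kick},\\[2pt]
e^{-Dy_0^2t}\,I_0(Dy_0^2t)&\text{vibration }y_j=y_0\cos(\omega j+\varphi),\\[2pt]
\exp(-DG^2t^5/180)&\text{relative acceleration, }y_j=Gj^2/2 .
\end{cases}
\label{laws}
\end{equation}
The first line follows from the law of large numbers. For the others, let $\tau=N+\frac12-j$ be the time to the middle of the run.

Under phase diffusion, $Y$ is a Brownian motion in $\tau$. Its components on the normalized modes $\cos(\pi\ell\tau/N)$, $\ell\ge1$, are independent with variances $2\Lambda N^2/\pi^2\ell^2$. The average is then $\prod_\ell(1+\zeta^2/\pi^2\ell^2)^{-1/2}=\sqrt{\zeta/\sinh\zeta}$. For a vibration with fixed $0<\omega<\pi$ and uniform $\varphi$, one has $Y=2y_0\cos\varphi'\cos\omega\tau$ with $\varphi'$ uniform. The sum in Eq.~(\ref{F}) becomes $y_0^2t\cos^2\varphi'$, and averaging gives the modified Bessel function $I_0$. For an acceleration, $Y=G\tau^2+\text{const}$ and the sum becomes $4G^2N^5/45$.

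Exponential dephasing by white phase and amplitude noise was found diagrammatically in Ref.~\cite{TKL}. The last two lines of Eq.~(\ref{laws}) have counterparts in the diagrammatic theory of electrons in a microwave field~\cite{AAK}. Here they all follow from the atomic Hamiltonian.

Equation~(\ref{laws}) shows that a single fitted rate can be misleading. A vibration produces an algebraic tail. A tilt of the standing wave with respect to gravity~\cite{Lemarie} destroys ERO although the evolution is fully coherent. The shape of the decay distinguishes these cases from white noise.

The dependence on the kick strength gives a second test. At fixed $t$ and fixed noise, $F$ is $e^{-\gamma t}$ times the Laplace transform, at argument $2D$, of the distribution of $\sigma^2t+\sum_j(Y_j-\overline Y)^2$. Since Eq.~(\ref{F}) holds at every $\kappa$, a scan of $\kappa$ separates recoils from lattice noise. It does not separate white intensity noise from white phase jitter.

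The stray rates of Ref.~\cite{ERO} were $0.024$ at $K=12$ and $0.014$ at $K=9$. Their ratio, $1.7$, is close to the value $(12/9)^2\simeq1.8$ expected for white lattice noise. Spontaneous emission from the standing wave at fixed detuning would give $1.3$. If $\he=1.5$ in both cases, either $\sigma_y$ or $\sigma$ near $0.0275$ reproduces the two rates. This is only an indication, since it rests on two points taken with a periodic sequence.

In conclusion, random mirror sequences make the return to the origin of kicked atoms exactly tractable. Equation~(\ref{exact}) gives the signal at any even time. Equations~(\ref{main}) and (\ref{F}) give its long-time form for every kick strength, every nonresonant period and any temperature. The protocol requires only the phase control already demonstrated in Refs.~\cite{Gauge,Ideal}, but it remains to be tested experimentally. Our proof does not cover strictly periodic sequences, and it provides no rate of convergence, so short runs should be analyzed with Eq.~(\ref{exact}). Intensity noise with memory and atomic interactions are natural next steps.

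\end{document}
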